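# A geometric characterization of the functions that have a harmonic majorant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borichev, Nicolau and Thomas reduced the existence of a harmonic majorant for a function $\varphi\ge0$ on the disk to the existence of a superharmonic majorant for its log-Lipschitz envelope. We replace this reduction by a geometric criterion, valid in the ball of $\mathbb R^n$: the sums $\sum(1-|z_j|)^{n-1}\varphi(z_j)$ must be bounded over an explicit class of sparse sequences. We also show that superharmonicity is needed only for one sequence of concentric balls, and we construct a canonical majorant that is optimal up to a constant factor. A geometric description of the interpolating sequences for the Nevanlinna and Smirnov classes follows. Finally, we answer the question of Borichev, Nicolau and Thomas on the regularity of the reduced function, and we find the best constant in their theorem up to an additive $o(1)$.

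## 1. Known and new results

Let $\mathbb B$ be the unit ball of $\mathbb R^n$, $n\ge2$, and let $\sigma$ be normalized surface measure on $\mathbb S=\partial\mathbb B$. For $n=2$ we write $\mathbb B=\mathbb D$. The nonnegative harmonic functions on $\mathbb B$ are the integrals $P[\lambda]$ of the kernel $P(z,\zeta)=(1-|z|^2)|z-\zeta|^{-n}$ against finite positive measures $\lambda$ on $\mathbb S$. Those of the form $P[f]=P[f\sigma]$, with $f\in L^1(\sigma)$, are called *quasi-bounded*.

For an arbitrary function $\varphi:\mathbb B\to[0,\infty)$ put
$$H(\varphi)=\inf\{h(0): h\text{ harmonic on }\mathbb B,\ h\ge\varphi\},$$
with $\inf\emptyset=\infty$. The letter $A$ denotes constants that depend only on $n$ and may change from line to line. We use the Harnack, Herglotz and Riesz theorems freely; see [AG].

On $\mathbb D$, let $\rho$ be the distance given by $|dz|/(1-|z|^2)$. A finite function $F\ge0$ is *$C$-log-Lipschitz* if $F(z)\le e^{C\rho(z,a)}F(a)$ for all $z,a$. The $C$-log-Lipschitz envelope of $\varphi$ is
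$$L_C\varphi(z)=\sup_a\varphi(a)e^{-C\rho(z,a)}.$$
Let $R\varphi$ be the infimum of the superharmonic majorants of $\varphi$, and $R_C\varphi$ the infimum of those that are $C$-log-Lipschitz.

### 1.1. Previous results

The following results concern the disk. Statement numbers and questions refer to the arXiv versions of the papers.

* Borichev, Nicolau and Thomas [BNT, Theorems 1 and 3] proved that $H(\varphi)<\infty$ if $L_C\varphi$ has a superharmonic majorant. For $C\ge2$ the converse is Harnack's inequality. They note that this leaves the problem of deciding when $R(L_C\varphi)$ is finite. For that they quote formulas of Koosis and of Cole and Ransford, which involve all Jensen or harmonic measures, or all iterates of a maximal operator. They give a geometric criterion for a dyadic model of the Poisson kernel [BNT, Theorem 6]. For the true kernel, that criterion is only sufficient.
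* The same authors show that $R(L_C\varphi)=R_C\varphi$ can fail for $C<2$ [BNT, Proposition 2], and they leave the case $C\ge2$ open.
* Hartmann, Massaneda, Nicolau and Thomas [HMNT, Theorem 1.4] gave a dual criterion: $\int\varphi\,d\mu$ must be bounded over all positive measures $\mu$ with $\sup_\zeta\int P(z,\zeta)\,d\mu(z)\le1$. Their geometric conditions leave a gap. It is sufficient that the nontangential maximal function of $\varphi$ be in $L^1$. It is necessary, but not sufficient, that this function and a larger variant of it be in weak $L^1$. For the data arising in interpolation, they also ask whether a majorizing measure can be obtained canonically [HMNT, §1.1].

The later survey [MT, §1] records that "there is no easy way to recognize whether a given nonnegative function on the disc has a harmonic majorant".

### 1.2. The characterization

Write $\delta(z)=1-|z|$ and $z^*=z/|z|$, where $0^*$ is any fixed point of $\mathbb S$. Put
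$$w(z)=\frac{\delta(z)^{n-1}}{1+|z|},\qquad k(z,\zeta)=w(z)P(z,\zeta)=\Big(\frac{\delta(z)}{|z-\zeta|}\Big)^n .$$
Thus $k(z,\zeta)\le k(z,z^*)=1$.

**Definition.** Let $0<\tau\le1$. A finite or infinite sequence in $\mathbb B$ with $|z_1|\le|z_2|\le\cdots$ is *$\tau$-sparse* if
$$\sum_{i<j}\Big(\frac{1-|z_i|}{|z_i-z_j^*|}\Big)^n<\tau\qquad\text{for every }j.$$

Each point is tested only against its predecessors. Subsequences of a $\tau$-sparse sequence are $\tau$-sparse. Set
$$S_\tau(\varphi)=\sup\Big\{\sum_jw(z_j)\varphi(z_j):\ (z_j)\text{ finite and }\tau\text{-sparse}\Big\}.$$

We also define a quantity by an explicit recursion. Write $P_sf(\zeta)=P[f](s\zeta)$ for $0\le s<1$, and $P_1f=f$. Then $P_sP_t=P_{st}$ and $\int P_sf\,d\sigma=\int f\,d\sigma$. For $j\ge0$ let $r_j=\exp(-2^{-j})$ and
$$Q_j(\zeta)=\{z:\ 2^{-j-1}<\delta(z)\le2^{-j},\ |z^*-\zeta|<2^{-j}\},\qquad \varphi_j(\zeta)=\sup_{Q_j(\zeta)}\varphi .$$
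Each $\varphi_j$ is lower semicontinuous on $\mathbb S$. Define
$$v_N^N=\varphi_N,\qquad v_j^N=\max\big(\varphi_j,\ P_{r_j/r_{j+1}}v^N_{j+1}\big)\quad(0\le j<N).$$
These functions increase with $N$. Put
$$v_j=\lim_{N\to\infty}v_j^N,\qquad V(\varphi)=\int v_0\,d\sigma.$$

**Theorem 1.** *For every $\varphi:\mathbb B\to[0,\infty)$ and $0<\tau\le1$,*
$$\tau H(\varphi)\le S_\tau(\varphi)\le A\,H(\varphi),\tag{1}$$
$$A^{-1}H(\varphi)\le V(\varphi)\le A\,H(\varphi).\tag{2}$$
*Moreover, the following are equivalent.*

*(a) $\varphi$ has a harmonic majorant.*

*(b) $S_\tau(\varphi)<\infty$.*

*(c) The function $(1-|z|)^{n-1}\varphi(z)$ is bounded, and $\sum_j(1-|z_j|)^{n-1}\varphi(z_j)<\infty$ for every $\tau$-sparse sequence.*

*(d) There are Borel functions $u_j:\mathbb S\to[0,\infty]$, with $u_0\in L^1(\sigma)$, such that*
$$u_j\ge\varphi_j,\qquad u_j\ge P_{r_j/r_{j+1}}u_{j+1}\qquad(j\ge0).\tag{3}$$

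The implication (d)$\Rightarrow$(a) contains Theorems 1 and 3 of [BNT]. Indeed, if $u\ge L_C\varphi$ is superharmonic, then $u_j(\zeta)=e^{AC}u(r_j\zeta)$ satisfies (d). This uses the super-mean-value (Poisson) inequality for $u$ only in the concentric disks $\{|z|<r_{j+1}\}$.

Conditions (b) and (c) involve no auxiliary function, measure or choice of weights. For $\tau\le3^{-n}$, the boundary caps below the points of a $\tau$-sparse sequence are disjoint (see the proof of Lemma 6). So (b) is the counterpart, for the true Poisson kernel, of the dyadic criterion in [BNT].

Boundedness cannot be omitted from (c), because a sparse sequence contains at most one point of each open radius.

**Example.** In $\mathbb D$ let $z_p=(1-\varepsilon_p2^{-p})\exp(i2^{-p})$ for $p\ge1$, where $1\ge\varepsilon_1\ge\varepsilon_2\ge\dots>0$. For $p<q$, the number $k(z_p,z_q^*)$ is comparable to $\varepsilon_p^2$. Hence a subsequence has a sparse tail exactly when $\sum\varepsilon_p^2$ converges along it. By (c), a function $\varphi$ supported on $\{z_p\}$ has a harmonic majorant if and only if $\delta(z_p)\varphi(z_p)$ is bounded and is summable over every set of indices over which $\varepsilon_p^2$ is summable.

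The recursion also produces a canonical majorizing measure, as asked for in [HMNT].

**Theorem 2.** *(i) Suppose $H(\varphi)<\infty$. Then $v_j\sigma$ converges weak-star to a measure $\nu$. The measure*
$$\mu_\varphi=\nu+\sum_{j\ge0}\big(\varphi_j-P_{r_j/r_{j+1}}v_{j+1}\big)^+\sigma$$
*has mass $V(\varphi)$ and satisfies $\varphi\le A\,P[\mu_\varphi]$. Whenever $\varphi\le P[\lambda]$, the singular parts satisfy $(\mu_\varphi)_s\le A\lambda_s$.*

*(ii) A function $\varphi\ge0$ has a quasi-bounded harmonic majorant if and only if $S_\tau(\varphi\mathbf 1_{\{\varphi>t\}})\to0$ as $t\to\infty$.*

Let $\Lambda\subset\mathbb D$ be a Blaschke sequence of distinct points. It is *interpolating* for an algebra of holomorphic functions if every bounded function on $\Lambda$ is the restriction of a member of the algebra. Put
$$\varphi_\Lambda(a)=\sum_{b\in\Lambda\setminus\{a\}}\log\Big|\frac{1-\bar ba}{a-b}\Big|\quad(a\in\Lambda),\qquad\varphi_\Lambda=0\ \text{ off }\Lambda.$$
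By [HMNT, Theorems 1.2 and 1.3], $\Lambda$ is interpolating for the Nevanlinna class exactly when $\varphi_\Lambda$ has a harmonic majorant. It is interpolating for the Smirnov class exactly when $\varphi_\Lambda$ has a quasi-bounded one. Theorems 1 and 2 therefore give the following.

**Corollary 3.** *The sequence $\Lambda$ is interpolating for the Nevanlinna class if and only if the numbers $(1-|a|)\varphi_\Lambda(a)$ are bounded on $\Lambda$ and summable over every $1$-sparse sequence in $\Lambda$. It is interpolating for the Smirnov class if and only if*
$$\lim_{t\to\infty}\ \sup_{Z\subset\Lambda,\ Z\ 1\text{-sparse}}\ \sum_{a\in Z,\ \varphi_\Lambda(a)>t}(1-|a|)\varphi_\Lambda(a)=0 .$$

Criteria of this kind were known in two extreme cases: when $\Lambda$ lies in finitely many Stolz angles, and when $\sum_{a\in\Lambda}k(a,\cdot)$ is bounded [HMNT, §1.3], [MT, §3].

### 1.3. Sharp forms of the superharmonic criterion

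The next theorem answers the question left open in [BNT].

**Theorem 4.** *Let $C\ge2$. If $u\ge0$ is superharmonic on $\mathbb D$, then so is its largest $C$-log-Lipschitz minorant*
$$U(z)=\inf_{a\in\mathbb D}u(a)e^{C\rho(z,a)}.$$
*Consequently, $R(L_C\varphi)=R_C\varphi$ for every $\varphi\ge0$.*

By [BNT, Proposition 2], the range $C\ge2$ is optimal.

Let $M_tu(z)$ be the mean of $u$, with respect to hyperbolic arc length, over the circle $\{a:\rho(z,a)=t\}$. Put
$$\kappa(C)=\tfrac12\inf_{t>0}e^{Ct}\log\coth t.$$

**Theorem 5.** *(i) For every superharmonic $u\ge0$ on $\mathbb D$ and every $t>0$,*
$$H(M_tu)\le\tfrac12e^{2t}\log(\coth t)\,u(0).$$
*The constant is the best possible for each $t$.*

*(ii) For $C>0$, let $K(C)$ be the least constant such that $H(\varphi)\le K(C)\,R(L_C\varphi)(0)$ for all $\varphi$. Then*
$$\max(1,\kappa(C))\le K(C)\le\kappa(C+2).$$
*In particular, $K(C)\to1$ as $C\to0$, and*
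$$K(C)=\tfrac12(\log C+\log\log C+1)+o(1)\qquad(C\to\infty).$$

**Sources of the methods.** The two-pass argument in Lemma 7 adapts the local-ratio technique of combinatorial optimization [B+]. Conditions resembling sparseness occur in wireless scheduling with linear power; see [HM]. The functions $v_j$ form a Snell envelope [S], and formula (6) below is its Riesz decomposition. The truncation in Theorem 2(ii) follows the dual criterion for quasi-bounded majorants in the journal version of [HMNT]. Section 4 uses inf-convolution and test functions as in viscosity theory [CIL]. Section 5 refines the averaging and Riesz decomposition argument of [BNT].

## 2. Sparse sequences

Throughout this section, $\psi=w\varphi$. The first lemma shows that the one-sided condition defining sparseness controls the whole sum at every boundary point.

**Lemma 6.** *There is a constant $A_0=A_0(n)$ such that $\sum_ik(z_i,\zeta)\le A_0$ for every $1$-sparse sequence and every $\zeta\in\mathbb S$.*

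*Proof.* We may assume that the sequence is finite and nonempty. Put $\delta_i=\delta(z_i)$, which is nonincreasing in $i$, and
$$I_i=\{\xi\in\mathbb S:|\xi-z_i^*|<\delta_i\}.$$
If $i<j$ and $I_i\cap I_j\ne\emptyset$, then $|z_i-z_j^*|\le2\delta_i+\delta_j\le3\delta_i$, so $k(z_i,z_j^*)\ge3^{-n}$. Given $\xi\in\bigcup I_i$, apply the definition of sparseness to the largest $j$ with $\xi\in I_j$. This gives
$$\sum_i\mathbf 1_{I_i}\le3^n.\tag{4}$$

Fix $\zeta$. Choose $m$ minimizing $|z_m-\zeta|$, and call the minimum $d$. Then $\delta_m\le d$ and $|z_m^*-\zeta|\le2d$. For every $i$,
$$|z_i-z_m^*|\le|z_i-\zeta|+2d\le3|z_i-\zeta|.$$
Hence
$$\sum_{i<m}k(z_i,\zeta)\le3^n\sum_{i<m}k(z_i,z_m^*)<3^n.$$

Now let $i\ge m$. Then $\delta_i\le d$ and $\delta_i^{n-1}\le A\sigma(I_i)$. For $\xi\in I_i$,
$$d+|\xi-\zeta|\le d+2\delta_i+|z_i-\zeta|\le4|z_i-\zeta|.$$
By (4),
$$\sum_{i\ge m}k(z_i,\zeta)\le A\,d\sum_{i\ge m}\int_{I_i}\frac{d\sigma(\xi)}{(d+|\xi-\zeta|)^n}\le A\,d\int_{\mathbb S}\frac{d\sigma(\xi)}{(d+|\xi-\zeta|)^n}\le A,$$
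since $\mathbb S$ has dimension $n-1$. ∎

**Lemma 7.** *Let $F\subset\mathbb B$ be finite and $0<\tau\le1$. There are a positive measure $\mu$ on $\mathbb S$ and a $\tau$-sparse sequence $Z$ in $F$ such that*
$$P[\mu]\ge\varphi\ \text{ on }F,\qquad\tau\,\mu(\mathbb S)\le\sum_{z\in Z}\psi(z).$$

*Proof.* List $F$ as $z_1,\dots,z_N$ with $|z_1|\le\dots\le|z_N|$.

*Inward pass.* For $j=N,N-1,\dots,1$ define
$$m_j=\Big(\psi(z_j)-\sum_{l>j}k(z_j,z_l^*)\,m_l\Big)^+.$$
Let $\mu$ be the sum of the point masses $m_l$ placed at $z_l^*$. Since $k(z_j,z_j^*)=1$,
$$w(z_j)P[\mu](z_j)\ge m_j+\sum_{l>j}k(z_j,z_l^*)m_l\ge\psi(z_j).$$
Thus $P[\mu]\ge\varphi$ on $F$. The second inequality is an equality whenever $m_j>0$.

*Outward pass.* Construct a set $J$ of indices by examining $l=1,\dots,N$ in turn. Put
$$s_l=\sum_{j\in J,\ j<l}k(z_j,z_l^*),$$
and include $l$ in $J$ exactly when $m_l>0$ and $s_l<\tau$. By construction, $Z=(z_j)_{j\in J}$ is $\tau$-sparse.

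If $m_l>0$, then either $l\in J$ or $s_l\ge\tau$. In both cases $\mathbf 1_J(l)+s_l\ge\tau$. Therefore
$$\sum_{j\in J}\psi(z_j)=\sum_{j\in J}\Big(m_j+\sum_{l>j}k(z_j,z_l^*)m_l\Big)=\sum_{l=1}^Nm_l\big(\mathbf 1_J(l)+s_l\big)\ge\tau\mu(\mathbb S).\qquad∎$$

**Proof of (1).** If $\varphi\le P[\lambda]$ and $(z_j)$ is $\tau$-sparse, Lemma 6 gives
$$\sum_j\psi(z_j)\le\int\sum_jk(z_j,\zeta)\,d\lambda(\zeta)\le A_0\lambda(\mathbb S).$$
Hence $S_\tau(\varphi)\le A_0H(\varphi)$.

Conversely, suppose $S_\tau(\varphi)<\infty$. For each finite $F\subset\mathbb B$, consider the set of positive measures $\mu$ with $\mu(\mathbb S)\le S_\tau(\varphi)/\tau$ and $P[\mu]\ge\varphi$ on $F$. These sets are weak-star compact. By Lemma 7 they have the finite intersection property. A measure in their intersection shows that $H(\varphi)\le S_\tau(\varphi)/\tau$. ∎

**Equivalence of (a), (b) and (c).** By (1), (a) and (b) are equivalent. Condition (b) implies (c), because single points are sparse and so are initial segments of sparse sequences.

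It remains to prove that (c) implies (a). Suppose that $b=\sup\psi<\infty$ and $H(\varphi)=\infty$. We construct a $\tau$-sparse sequence along which $\sum\psi$ diverges.

There is a point $\zeta_0\in\mathbb S$ such that $H(\varphi\mathbf 1_W)=\infty$ for every neighbourhood $W$ of $\zeta_0$. Otherwise, finitely many open sets $W$ with $H(\varphi\mathbf 1_W)<\infty$ would cover $\mathbb S$. Since $\varphi$ is bounded on the remaining compact subset of $\mathbb B$, adding majorants would give $H(\varphi)<\infty$.

Let $Z$ be a finite, possibly empty, $\tau$-sparse sequence with
$$\sum_{z\in Z}k(z,\zeta_0)<\tau.\tag{5}$$
It suffices to extend $Z$ to a finite $\tau$-sparse sequence that still satisfies (5), while increasing $\sum\psi$ by at least $1$. Iterating this step gives the required infinite sequence.

Choose $\eta>0$ such that the sum in (5) is less than $\tau-\eta$. By continuity, there is a neighbourhood $W$ of $\zeta_0$ such that every $a\in W\cap\mathbb B$ satisfies
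$$|a|>|z|\ \text{ for all }z\in Z,\qquad\sum_{z\in Z}k(z,a^*)<\tau-\eta.$$
Put $\varepsilon=\eta/(1+b)$. By (1), $S_\eta(\varphi\mathbf 1_W)=\infty$. So there is a finite $\eta$-sparse sequence $Y$ in $W$ with $\sum_Y\psi\ge1+A_0/\varepsilon$.

Delete from $Y$ the points $a$ with $k(a,\zeta_0)>\varepsilon\psi(a)$. By Lemma 6, the sum of $\psi$ over the deleted points is at most $A_0/\varepsilon$. Let $Y'$ be the shortest initial segment of the remaining sequence with $\sum_{Y'}\psi\ge1$. Then $\sum_{Y'}\psi\le1+b$, and so
$$\sum_{a\in Y'}k(a,\zeta_0)\le\varepsilon(1+b)=\eta.$$
Thus $Z$ followed by $Y'$ satisfies (5). It is $\tau$-sparse by the choice of $W$, because $Y'$ is $\eta$-sparse. ∎

## 3. The concentric envelope

We now prove (2), the equivalence of (a) and (d), and Theorem 2.

By monotone convergence,
$$v_j=\max(\varphi_j,P_{r_j/r_{j+1}}v_{j+1}).$$
If $(u_j)$ satisfies (3), downward induction on $j$ gives $v_j^N\le u_j$. So $(v_j)$ is the least solution of (3), and (d) is equivalent to $V(\varphi)<\infty$. The equivalence of (a) and (d) will therefore follow from (2).

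The set
$$E_j(\zeta)=Q_j(\zeta)\cup\{s\zeta:r_j^2\le s\le r_j\}$$
has diameter at most $A2^{-j}$ and distance at least $A^{-1}2^{-j}$ from $\mathbb S$. By Harnack's inequality, any two values of a positive harmonic function on $E_j(\zeta)$ differ by a factor of at most $A$.

**The upper bound in (2).** Suppose $\varphi\le P[\lambda]$. By Harnack's inequality, $u_j(\zeta)=A\,P[\lambda](r_j\zeta)$ satisfies $u_j\ge\varphi_j$. It satisfies the second condition in (3) with equality. Hence
$$v_j(\zeta)\le A\,P[\lambda](r_j\zeta).\tag{$*$}$$
Integrating for $j=0$ gives $V(\varphi)\le A\lambda(\mathbb S)$. Thus $V(\varphi)\le AH(\varphi)$.

**Construction of $\mu_\varphi$.** Suppose $V(\varphi)<\infty$. The integrals $\int v_j\,d\sigma$ are nonincreasing in $j$, so they are all finite. Put
$$f_j=(\varphi_j-P_{r_j/r_{j+1}}v_{j+1})^+.$$
Then $v_j=f_j+P_{r_j/r_{j+1}}v_{j+1}$. Iterating, we obtain for $N>j$
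$$v_j=\sum_{l=j}^{N-1}P_{r_j/r_l}f_l+P_{r_j/r_N}v_N.$$
The last term is nonincreasing in $N$, so it has a pointwise limit.

Let $\nu$ be any weak-star limit point of the bounded sequence $v_N\sigma$. The kernels $P((r_j/r_N)\zeta,\cdot)$ converge uniformly on $\mathbb S$ to $P(r_j\zeta,\cdot)$. So that pointwise limit equals $P[\nu](r_j\zeta)$. This determines $P[\nu]$ on every sphere $r_j\mathbb S$, and hence determines $\nu$. Consequently $v_N\sigma\to\nu$, and
$$v_j(\zeta)=\sum_{l\ge j}P_{r_j/r_l}f_l(\zeta)+P[\nu](r_j\zeta).\tag{6}$$
Integrating (6) for $j=0$ shows that $\mu_\varphi=\nu+\sum_lf_l\sigma$ has mass $V(\varphi)$.

**Majorization.** Let $z\in\mathbb B$ and $\zeta=z^*$, and choose $j$ with $z\in Q_j(\zeta)$. On the cap $\{\xi\in\mathbb S:|\xi-\zeta|<2^{-j}\}$ we have
$$\varphi_j(\xi)\ge\varphi(z),\qquad P(r_j\zeta,\xi)\ge A^{-1}2^{j(n-1)}.$$
The cap has measure at least $A^{-1}2^{-j(n-1)}$. Using $v_j\ge\varphi_j$ and (6), we get
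$$\varphi(z)\le A\,P_{r_j}v_j(\zeta)=A\Big(\sum_{l\ge j}P[f_l]\big((r_j^2/r_l)\zeta\big)+P[\nu](r_j^2\zeta)\Big).$$
For $l\ge j$ we have $r_j^2\le r_j^2/r_l\le r_j$. So all the evaluation points lie in $E_j(\zeta)$, as does $z$. Harnack's inequality, applied to each term, gives
$$\varphi(z)\le A\,P[\mu_\varphi](z).$$
Thus $H(\varphi)\le AV(\varphi)$. This completes the proof of Theorem 1.

**The singular part.** If $\varphi\le P[\lambda]$, then the measures $P[\lambda](r_j\,\cdot)\,\sigma$ converge weak-star to $\lambda$. So $(*)$ gives $\nu\le A\lambda$. Since $\mu_\varphi-\nu$ is absolutely continuous, $(\mu_\varphi)_s\le A\lambda_s$. This proves Theorem 2(i).

**Proof of Theorem 2(ii).** By (1), the stated condition means that $H(\varphi\mathbf 1_{\{\varphi>t\}})\to0$.

If $\varphi\le P[f]$ with $f\in L^1(\sigma)$, then
$$\varphi\mathbf 1_{\{\varphi>2t\}}\le2(\varphi-t)^+\le2P[(f-t)^+].$$
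The condition follows, because $\int(f-t)^+d\sigma\to0$.

Conversely, suppose the condition holds. For large $t$ there are positive measures $\lambda_t$ with $\varphi\le P[t\sigma+\lambda_t]$ and $\lambda_t(\mathbb S)\to0$. In particular $H(\varphi)<\infty$. By part (i), the singular part of $\mu_\varphi$ has mass at most $A\lambda_t(\mathbb S)$ for all large $t$, so it vanishes. Hence $A\,P[\mu_\varphi]$ is a quasi-bounded majorant. ∎

## 4. Proof of Theorem 4

Say that a $C^2$ function $q$ *touches $f$ from below* at $z_0$ if $q\le f$ near $z_0$ and $q(z_0)=f(z_0)$. We use two standard facts.

1. If $f$ is superharmonic and $q$ touches it from below at $z_0$, then $\Delta q(z_0)\le0$. This follows from the super-mean-value inequality and Taylor's formula.
2. A continuous function $f$ is superharmonic if $\Delta q(z_0)\le0$ for all such $q$ and $z_0$. Otherwise, on some disk, the harmonic function $g$ with the same boundary values as $f$ exceeds $f$ somewhere. For small $\epsilon>0$, the function $f-g-\epsilon|z|^2$ then has an interior minimum. This gives a touching function with positive Laplacian.

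By the triangle inequality, $U$ is the largest $C$-log-Lipschitz minorant of $u$. In particular it is finite and continuous.

Assume first that $\inf u>0$. Since $u$ is lower semicontinuous and $e^{C\rho(z,a)}\to\infty$ as $|a|\to1$, the infimum defining $U(z)$ is attained.

Let $q$ touch $U$ from below at $z_0$, and let $a$ attain the infimum for $U(z_0)$. If $a=z_0$, then $q$ also touches $u$ from below at $z_0$, so $\Delta q(z_0)\le0$.

Suppose $a\ne z_0$. Map $\mathbb D$ conformally onto the upper half-plane so that $z_0=i$ and $a=it$, with $0<t<1$. This preserves superharmonicity and the sign of $\Delta q$. The metric becomes $|dz|/(2\operatorname{Im}z)$. With $c=C/2\ge1$, the definition of $U$ gives
$$U(x+iy)\le(y/s)^c\,u(x+is)\qquad(0<s\le y),\tag{7}$$
and the choice of $a$ gives $q(i)=t^{-c}u(it)>0$.

Take $x=0$ and $s=t$ in (7). For $y$ near $1$ we obtain $q(iy)\le y^cq(i)$, with equality at $y=1$. Therefore
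$$q_{yy}(i)\le c(c-1)\,q(i).$$

Next take $y=1$ in (7). It shows that the function $x+is\mapsto s^cq(x+i)$ touches $u$ from below at $it$. Its Laplacian there is nonpositive, which means
$$q_{xx}(i)\le-c(c-1)\,t^{-2}q(i).$$

Adding the two inequalities gives
$$\Delta q(i)\le c(c-1)(1-t^{-2})\,q(i)\le0.$$
Hence $U$ is superharmonic.

For general $u\ge0$, apply this to $u+\epsilon$. The resulting functions decrease to $U$ as $\epsilon\downarrow0$, because the infima over $a$ and over $\epsilon$ commute. The super-mean-value inequality passes to the limit. Since $U$ is continuous, it is superharmonic.

Finally, let $u\ge L_C\varphi$ be superharmonic. Then $L_C\varphi$ is finite and is a $C$-log-Lipschitz minorant of $u$, so $U\ge L_C\varphi\ge\varphi$. Therefore $R_C\varphi\le U\le u$. Taking the infimum over $u$ gives $R_C\varphi\le R(L_C\varphi)$. The reverse inequality holds because every $C$-log-Lipschitz majorant of $\varphi$ majorizes $L_C\varphi$. ∎

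## 5. Proof of Theorem 5

The Green function of $\mathbb D$ is $G(z,a)=\log\coth\rho(z,a)$, and in the disk $w(a)=e^{-2\rho(0,a)}$. We use
$$\log\coth s=2\operatorname{artanh}(e^{-2s})\ge2e^{-2s},\qquad\log\coth s\sim2e^{-2s}\quad(s\to\infty).\tag{8}$$

**Part (i).** Put $\ell=\log\coth t$ and $\gamma=\frac12e^{2t}\ell$. By (8), $\gamma\ge1$. We may assume $u(0)<\infty$. Write the Riesz decomposition
$$u=h_0+\int G(\cdot,a)\,d\omega(a),$$
with $h_0\ge0$ harmonic and $\omega\ge0$. Jensen's formula and Möbius invariance give
$$M_tu=h_0+\int\min(G(\cdot,a),\ell)\,d\omega(a).$$

Define $h_a(z)=\ell e^{2t}w(a)P(z,a^*)$. Then $h_a(a)=\ell e^{2t}$, so Harnack's inequality gives $h_a\ge\ell$ on the disk $\{\rho(\cdot,a)\le t\}$. Outside this disk, $G(\cdot,a)$ is harmonic, with boundary values $\ell$ on the inner circle and $0$ on $\partial\mathbb D$. By the maximum principle, $h_a\ge G(\cdot,a)$ there. Thus
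$$h_a\ge\min(G(\cdot,a),\ell)\quad\text{on }\mathbb D.$$
Also, by (8), $h_a(0)=2\gamma w(a)\le\gamma G(0,a)$. Hence $h=h_0+\int h_a\,d\omega(a)$ satisfies $h(0)\le\gamma u(0)<\infty$, and it is a harmonic majorant of $M_tu$.

For sharpness, take $u=G(\cdot,a)$ with $s=\rho(0,a)>t$. The function $M_tu$ equals $\ell$ at the point of the segment $[0,a]$ at distance $s-t$ from $0$. By Harnack's inequality and (8),
$$\frac{H(M_tu)}{u(0)}\ge\frac{\ell e^{-2(s-t)}}{\log\coth s}\longrightarrow\gamma\qquad(s\to\infty).$$

**Part (ii).** If $u\ge L_C\varphi$ is superharmonic, then $\varphi\le e^{Ct}M_tu$ for every $t>0$. Part (i) gives $K(C)\le\kappa(C+2)$.

The function $\varphi\equiv1$ shows that $K(C)\ge1$. To prove $K(C)\ge\kappa(C)$, we may assume $\kappa(C)>0$. For $\varphi=\mathbf 1_{\{a\}}$ we have
$$L_C\varphi=e^{-C\rho(\cdot,a)}\le\frac{G(\cdot,a)}{2\kappa(C)},\qquad H(\varphi)\ge e^{-2\rho(0,a)}.$$
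Letting $|a|\to1$ and using (8) gives $K(C)\ge\kappa(C)$.

For each $t>0$,
$$\limsup_{C\to0}\kappa(C+2)\le\tfrac12e^{2t}\log\coth t.$$
The right side tends to $1$ as $t\to\infty$. Hence $K(C)\to1$ as $C\to0$.

Now let $C\to\infty$. Put $L=\log C$ and $g(s)=e^s\log\coth(s/C)$, so that $2\kappa(C)=\inf_{s>0}g(s)$. On the one hand,
$$g(1/L)=L+\log L+1+o(1).$$
On the other hand, $\coth t\ge1/t$ and (8) give the following bounds for $C\ge4$.

* For $0<s\le1$: $\ g(s)\ge(1+s)(L-\log s)\ge L+sL-\log s\ge L+\log L+1$.
* For $1\le s\le\sqrt C$: $\ g(s)\ge eL/2$.
* For $s\ge\sqrt C$: $\ g(s)\ge2e^{s-2s/C}\ge2e^{\sqrt C/2}$.

For large $C$, the last two bounds exceed $L+\log L+1$. Therefore
$$2\kappa(C)=\log C+\log\log C+1+o(1).$$
The same expansion holds for $2\kappa(C+2)$, and hence for $2K(C)$. ∎
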